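\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\clb}{\mathcal{B}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\clm}{\mathcal{M}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Doubly commuting invariant subspaces: a short proof]{A short proof that doubly commuting invariant subspaces are tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

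\begin{abstract}
Let $T_i$ be a bounded operator on a Hilbert space $\mathcal H_i$, $i=1,\ldots,n$, and suppose that the operators $T_i^{*p}T_i^q$ span an ultraweakly dense subspace of $\mathcal B(\mathcal H_i)$. Barik, Jain and Panja proved that the doubly commuting invariant subspaces of $\mathcal H_1\otimes\cdots\otimes\mathcal H_n$ are exactly the tensor products of $T_i$-invariant subspaces. We give a short, self-contained proof. Double commutativity is rewritten as an orthogonality relation, the relation extends by density to all bounded operators on the factors, and rank-one operators then give the decomposition. The proof needs no irreducibility, no spectral theory and no von Neumann algebra theory, and it treats all the factors at once.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main theorem}

Beurling's theorem \cite{B} describes all the invariant subspaces of the shift on the Hardy space $H^2(\D)$. On the polydisc, descriptions of comparable precision require further assumptions, and double commutativity is among the most useful. Since $H^2(\D^n)$ is a tensor product of copies of $H^2(\D)$, one can ask whether a doubly commuting subspace is itself a tensor product. The question makes sense in the following generality.

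\begin{setup}\label{setup}
Fix $n\geq2$, complex Hilbert spaces $\clh_1,\ldots,\clh_n$ and operators $T_i\in\clb(\clh_i)$. Put $\fH:=\clh_1\otimes\cdots\otimes\clh_n$. For any $A_i\in\clb(\clh_i)$, write
\[
\tilde A_i:=I\otimes\cdots\otimes A_i\otimes\cdots\otimes I\in\clb(\fH),
\]
with $A_i$ in the $i$-th place.
\end{setup}

Let $\fM\subseteq\fH$ be a closed subspace that is invariant under $\tilde T_1,\ldots,\tilde T_n$. It is \textit{doubly commuting} if $\tilde T_i|_{\fM}$ commutes with $(\tilde T_j|_{\fM})^*$ whenever $i\neq j$. (The restrictions automatically commute with one another.) Following \cite{BJP}, it is \textit{hereditary} if $\fM=\clm_1\otimes\cdots\otimes\clm_n$ with each $\clm_i\subseteq\clh_i$ closed and $T_i$-invariant.

For the backward shifts on $H^2(\D^n)$, doubly commuting invariant subspaces were shown to be hereditary by Izuchi, Nakazi and Seto \cite{INS} when $n=2$, and by Sarkar \cite{S} for all $n$. Chattopadhyay, Das and Sarkar \cite{CDS} extended this to a class of reproducing kernel Hilbert spaces, and Sneha B, Sarkar and Seto \cite{SSS} treated compressed shifts on Jordan blocks. For the forward shifts the conclusion fails: $qH^2(\D^2)$ is doubly commuting for every inner function $q$ \cite{M}, and it need not be a tensor product \cite[Section 3]{BJP}. Barik, Jain and Panja \cite{BJP} found one hypothesis that covers the Hardy space and Jordan block results and many other examples.

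\begin{definition}
An operator $T\in\clb(\clh)$ is admissible if the linear span of $\{T^{*p}T^q:p,q\in\Z_+\}$ is ultraweakly dense in $\clb(\clh)$.
\end{definition}

The purpose of this note is to give a simpler proof of their main result, \cite[Theorem 1.4]{BJP}.

\begin{theorem}[Barik, Jain and Panja]\label{mainthm}
In Setup \ref{setup}, assume that $T_1,\ldots,T_n$ are admissible. Then a closed subspace $\fM\subseteq\fH$ invariant under $\tilde T_1,\ldots,\tilde T_n$ is doubly commuting if and only if it is hereditary.
\end{theorem}

The proof in \cite{BJP} follows a scheme also used in \cite{S,CDS,SSS}. It enlarges $\fM$ to a subspace that reduces $\tilde T_2,\ldots,\tilde T_n$, and shows that $\fM$ reduces the restriction of $\tilde T_1$ to this enlargement. It identifies both reducing subspaces by combining the irreducibility of restrictions of admissible operators with the spectral theorem, the double commutant theorem and the commutation theorem for tensor products. This splits off one factor, and an induction on $n$ splits off the others.

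Our proof uses no reducing subspaces and none of these theorems. For $n=2$ the idea is as follows. Double commutativity and admissibility give
\begin{equation}\label{idea}
P_{\fM^\perp}(A\otimes I)\fM\ \perp\ (I\otimes B)\fM\qquad(A\in\clb(\clh_1),\ B\in\clb(\clh_2)).
\end{equation}
Hence a vector lying in both $(A\otimes I)\fM$ and $(I\otimes B)\fM$ must lie in $\fM$. Rank-one choices of $A$ and $B$ produce enough such vectors to span a tensor product containing $\fM$.

Relation \eqref{idea} has appeared in quantum information theory. Cirac, P\'erez-Garc\'ia, Schuch and Verstraete \cite[Definition D.1 and Proposition D.3]{CPSV} call it decorrelation and characterize it for subspaces of a finite-dimensional threefold tensor product. When their middle factor is trivial, their result says that \eqref{idea} characterizes tensor products of two subspaces. What we add is the derivation of this relation from the hypotheses of Theorem \ref{mainthm}, and a direct argument for $n$ factors of any dimension. The passage from the operators $T^{*p}T^q$ to rank-one operators by density already occurs in \cite[Proposition 2.3]{BJP}, where it is used to prove irreducibility. No result of these papers is used in our proof.

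We use the following notation. The set of nonnegative integers is $\Z_+$, inner products are linear in the first variable, and $P_{\clm}$ is the orthogonal projection onto $\clm$. For vectors $f,g$ in a Hilbert space, $gf^*$ is the operator $h\mapsto\la h,f\ra g$.

\section{A property of admissible operators}

Admissibility enters only through the following lemma. It is a form of the standard fact that $A\mapsto A\otimes I$ is ultraweakly continuous (compare \cite[Lemma 3.2]{BJP}).

\begin{lemma}\label{density}
Let $T\in\clb(\clh)$ be admissible, let $\clk$ be a Hilbert space, and let $\xi,\eta\in\clh\otimes\clk$. If $\la(A\otimes I)\xi,\eta\ra=0$ for all $A$ of the form $T^{*p}T^q$, then the same holds for all $A\in\clb(\clh)$.
\end{lemma}

\begin{proof}
Write $\xi=\sum_kx_k\otimes e_k$ and $\eta=\sum_ky_k\otimes e_k$, where $(e_k)$ is orthonormal in $\clk$ and $(x_k)$, $(y_k)$ are square-summable. Then $\la(A\otimes I)\xi,\eta\ra=\sum_k\la Ax_k,y_k\ra$. This linear functional of $A$ is ultraweakly continuous, by the definition of that topology, and it vanishes on an ultraweakly dense subspace.
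\end{proof}

\section{Proof of the main theorem}

We first establish the $n$-factor form of \eqref{idea}.

\begin{proposition}\label{orthogonality}
In Setup \ref{setup}, let $T_1,\ldots,T_n$ be admissible and let $\fM$ be a doubly commuting invariant subspace. Then, for every $i$, all $x,y\in\fM$ and all $A_j\in\clb(\clh_j)$, $j=1,\ldots,n$,
\begin{equation}\label{orth}
\Big\la P_{\fM^\perp}\tilde A_ix,\ \Big(\prod_{j\neq i}\tilde A_j\Big)y\Big\ra=0.
\end{equation}
\end{proposition}

\begin{proof}
As a condition on any single $A_j$, with everything else fixed, \eqref{orth} has the form $\la\tilde A_j\xi,\eta\ra=0$. Applying Lemma \ref{density} to one factor after another, we see that it suffices to treat the case $A_j=T_j^{*p_j}T_j^{q_j}$ for all $j$. Since $\fM$ is invariant, the powers $\tilde T_j^{q_j}$ can be absorbed into $x$ and $y$. So we must show that
\[
\la P_{\fM^\perp}U^*x,V^*y\ra=0,\qquad\text{where}\quad U:=\tilde T_i^{p_i},\quad V:=\prod_{j\neq i}\tilde T_j^{p_j}.
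\]
Now $U^*$ commutes with $V$, because they act on different factors. Also $(U|_{\fM})^*$ commutes with $V|_{\fM}$, because $\fM$ is doubly commuting. These two facts give, in turn,
\[
\la U^*x,V^*y\ra=\la Vx,Uy\ra=\la(U|_{\fM})^*x,(V|_{\fM})^*y\ra.
\]
The last expression equals $\la P_{\fM}U^*x,V^*y\ra$. Subtracting it from the first proves the claim.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{mainthm}}]
If $\fM=\clm_1\otimes\cdots\otimes\clm_n$ is hereditary, the restrictions $\tilde T_i|_{\fM}$ act on different factors of $\fM$, so they doubly commute. Conversely, let $\fM$ be doubly commuting. We may assume that $\fM\neq\{0\}$.

\smallskip
\noindent\textit{The factors.} Fix $i$. Given $y\in\fM$ and vectors $f_j\in\clh_j$ $(j\neq i)$, define the \textit{slice} $u\in\clh_i$ of $y$ by
\begin{equation}\label{slice}
\la u,h\ra=\la y,\ f_1\otimes\cdots\otimes h\otimes\cdots\otimes f_n\ra\qquad(h\in\clh_i),
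\end{equation}
with $h$ in the $i$-th place. Let $\clm_i$ be the closed span of all such slices. It is $T_i$-invariant, since $T_iu$ is the corresponding slice of $\tilde T_iy\in\fM$. Put
\[
\fE_i:=\clh_1\otimes\cdots\otimes\clm_i\otimes\cdots\otimes\clh_n.
\]
By \eqref{slice}, $\fM$ is orthogonal to every elementary tensor whose $i$-th factor lies in $\clm_i^\perp$. Thus $\fM\subseteq\fE_i$ for each $i$, and so
\[
\fM\subseteq\fE_1\cap\cdots\cap\fE_n=\clm_1\otimes\cdots\otimes\clm_n.
\]

\smallskip
\noindent\textit{The reverse inclusion.} Fix $i$ again. For $y$, $f_j$ and $u$ as in \eqref{slice} and any $g_j\in\clh_j$, the rank-one operators $A_j=g_jf_j^*$ $(j\neq i)$ satisfy
\begin{equation}\label{rankone}
\Big(\prod_{j\neq i}\tilde A_j\Big)y=g_1\otimes\cdots\otimes u\otimes\cdots\otimes g_n,
\end{equation}
as one sees by pairing both sides with an elementary tensor. These vectors span a dense subspace of $\fE_i$. Proposition \ref{orthogonality} therefore gives
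\begin{equation}\label{perp}
P_{\fM^\perp}\tilde A_ix\perp\fE_i\qquad(x\in\fM,\ A_i\in\clb(\clh_i)).
\end{equation}
If the range of $A_i$ lies in $\clm_i$, then $\tilde A_ix$ itself belongs to $\fE_i$, and hence
\[
\|P_{\fM^\perp}\tilde A_ix\|^2=\la P_{\fM^\perp}\tilde A_ix,\tilde A_ix\ra=0.
\]
That is, \textit{$\fM$ is invariant under $\tilde A_i$ whenever $\operatorname{ran}A_i\subseteq\clm_i$.}

Since $\fM\neq\{0\}$, there are $x\in\fM$ and $e_i\in\clh_i$ with $\la x,e_1\otimes\cdots\otimes e_n\ra=1$. Given any $u_i\in\clm_i$, $i=1,\ldots,n$, take $A_i=u_ie_i^*$. Then
\[
u_1\otimes\cdots\otimes u_n=\tilde A_1\cdots\tilde A_nx\in\fM.
\]
Hence $\clm_1\otimes\cdots\otimes\clm_n\subseteq\fM$, and the proof is complete.
\end{proof}

\section{Concluding remarks}

The spaces $\clh_i$ are assumed separable in \cite{BJP}, but the proof above does not need this. It also exhibits the factors of $\fM$ explicitly, as the closed spans of its slices.

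It is observed in \cite[Theorem 3.5]{BJP} that one of the operators need only be \textit{fully irreducible}, meaning that its restriction to each closed invariant subspace has no nontrivial reducing subspace. This refinement plays no part in the proof of Theorem \ref{mainthm}, but it can be recovered from that proof. The one extra ingredient is Schur's lemma: an operator commuting with an irreducible operator and with its adjoint is a scalar. We use it as in \cite{CDS,BJP}.

\begin{theorem}[Barik, Jain and Panja]
The conclusion of Theorem \ref{mainthm} holds if one of the operators $T_i$ is fully irreducible and the others are admissible.
\end{theorem}

\begin{proof}
After reordering, let $T_1$ be the fully irreducible operator, and put $\clk:=\clh_2\otimes\cdots\otimes\clh_n$. Let $\fM\neq\{0\}$ be doubly commuting and define $\clm_1$ as before. Then $\clm_1$ is $T_1$-invariant and $\fM\subseteq\fE_1=\clm_1\otimes\clk$, since these facts used only the invariance of $\fM$.

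For $i=1$ and $A_1=T_1^*$, the proof of \eqref{orth} does not apply Lemma \ref{density} to the first factor. So \eqref{perp} remains valid in this case. For $x\in\fM$ and $w\in\fE_1\ominus\fM$, it gives
\[
\la x,\tilde T_1w\ra=\la P_{\fM^\perp}\tilde T_1^*x,w\ra=0.
\]
Thus $\fM$ reduces $S\otimes I_{\clk}$, where $S:=T_1|_{\clm_1}$. With respect to an orthonormal basis of $\clk$, the projection of $\fE_1$ onto $\fM$ is a matrix whose entries commute with $S$ and $S^*$. By Schur's lemma these entries are scalars, so $\fM=\clm_1\otimes\fF$ for a closed subspace $\fF\subseteq\clk$.

For $j\geq2$, the operator $\tilde T_j$ acts only on $\clk$. Since $\clm_1\neq\{0\}$, it follows that $\fF$ is a doubly commuting invariant subspace for the tuple on $\clk$ induced by $T_2,\ldots,T_n$. This finishes the proof if $n=2$. If $n\geq3$, apply Theorem \ref{mainthm} to $\fF$. The converse is proved as before.
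\end{proof}

\end{document}
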